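\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The c.e.\ truth-table degrees are biinterpretable with arithmetic using parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Rtt}{\ensuremath{\mathcal{R}_{tt}}}
\newcommand{\Dloc}{\ensuremath{\mathcal{D}_{tt}({\leq}\,0')}}
\newcommand{\St}{\ensuremath{\mathcal{S}}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\ltt}{\leq_{tt}}
\newcommand{\nltt}{\not\leq_{tt}}
\newcommand{\res}{\upharpoonright}

\begin{document}
\maketitle

\begin{abstract}
Let \Rtt\ be the partial order of the computably enumerable truth-table degrees.  We first introduce a notion of
genericity for c.e.\ functions and show that the degrees of the sections of a generic function form a set which is
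definable from parameters.  We then construct a definable sequence of degrees which separates any two elements of
\Rtt.  From this we conclude that \Rtt\ is biinterpretable with first-order arithmetic using finitely many
parameters.  Hence \Rtt\ has a finite automorphism base, has at most countably many automorphisms, and is a prime
model of its theory.  The same results hold for the truth-table degrees below $0'$.
\end{abstract}

\section{Introduction}

A degree structure whose elements are named by indices can be described inside arithmetic.  The biinterpretability
problem asks if the naming can in turn be described inside the structure.  A positive answer identifies the definable
relations and severely limits the automorphisms.  We study this problem for \Rtt, the truth-table degrees of c.e.\
sets, and for \Dloc, the truth-table degrees of sets $A \ltt 0'$.  Throughout, \St\ is one of these two partial
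orders.

We fix a list $U_0, U_1, \ldots$ of sets whose degrees are exactly the elements of \St.  For \Rtt\ we let $U_e$ be
the $e$-th c.e.\ set $W_e$.  For \Dloc\ we let $U_e(j)$ be the parity of the number of $k \leq j$ with
$\langle j,k \rangle \in W_e$.  To see that the second list is adequate, recall that $A \ltt 0'$ if and only if $A$
has a computable approximation which starts from $\emptyset$ and changes at most $g(j)$ times at $j$, for some
increasing computable $g$.  Moving the $j$-th bit of $A$ to position $g(j)$ gives a set on the list.

\begin{definition} \St\ is biinterpretable with arithmetic using parameters if there are distinct
$h_0, h_1, \ldots \in \St$ such that the following are definable in $(\St, \leq)$ from finitely many parameters: the
set $\{h_n \mid n \in \omega\}$, the operations $(h_m,h_n) \mapsto h_{m+n}$ and $(h_m,h_n) \mapsto h_{mn}$, and the
map $h_e \mapsto \deg(U_e)$. \label{defbi} \end{definition}

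\begin{definition} A relation on \St\ is arithmetical if the corresponding relation on indices from the list $(U_e)$
is arithmetical. \end{definition}

\begin{definition} A subset of \St\ is an automorphism base if the identity is the only automorphism of \St\ which
fixes it pointwise. \end{definition}

We show that \Rtt\ and \Dloc\ are both biinterpretable with arithmetic using parameters (Theorem \ref{main}).  It
follows that the relations definable from parameters are exactly the arithmetical ones.  Each structure has a finite
automorphism base and at most countably many automorphisms, all of them arithmetical.  We also show that each is a
prime model, and that a relation is definable without parameters exactly when it is arithmetical and invariant under
automorphisms.  We do not decide whether either structure is rigid.

Earlier coding results for \Rtt\ measured the complexity of its theory.  Haught and Shore \cite{HS} proved that the
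theory is undecidable, and Nies and Shore \cite{NS} proved that it is as complicated as true arithmetic.  See Nies
\cite{Nies} for an account of such methods.  These results give copies of arithmetic inside \Rtt, but no definable
map from a copy onto the structure.  To our knowledge, no bound below $2^{\aleph_0}$ on the number of automorphisms
was known for either \Rtt\ or \Dloc.

The answer depends on the reducibility.  The c.e.\ many-one degrees have strong homogeneity properties and many
automorphisms, by work of Denisov \cite{Denisov}.  For the c.e.\ Turing degrees, biinterpretability was conjectured by
Harrington and by Slaman and Woodin (see \cite{Slaman}), and Nies, Shore, and Slaman \cite{NSS} obtained it up to the
double jump.  The result closest in form to ours is due to Slaman and Soskova \cite{SS}.  They proved that the Turing
degrees below $0'$ are biinterpretable with arithmetic using parameters, and drew the corresponding conclusions about
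automorphisms.

There has also been progress on the global structures.  The rigidity of the Turing degrees was recently announced in
\cite{OAI}.  For the full structure of the truth-table degrees, Anderson \cite{Anderson} showed that each automorphism
is the identity on a cone, and Kjos-Hanssen \cite{KH} showed that an automorphism induced by a Baire measurable
function is trivial.  These theorems do not apply to the countable structures considered here.

\section{Background}

By a \emph{real} we mean a computably bounded function $X : I \to \omega$, where $I$ is a computable set of
\emph{coordinates}.  The degree of $X$ is the truth-table degree of $\{\langle i,v \rangle \mid v < X(i)\}$, and $X$
is \emph{c.e.}\ if this set is c.e.  The join $X \oplus Y$ is defined on the disjoint union of the coordinates.  If
$I = \omega \times \omega$, the $n$-th \emph{section} of $X$ is $X_n(j) = X(n,j)$.  We call $X$ an
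\emph{\St-real} if $\St = \Rtt$ and $X$ is c.e., or if $\St = \Dloc$ and $X \ltt 0'$.

A \emph{functional} is a total computable map $\Phi : \omega^I \to \omega^J$ such that $\Phi(Y)(j)$ depends only on
a finite set of coordinates computable from $j$.  For reals $X$ and $Y$ we have $X \ltt Y$ exactly when
$X = \Phi(Y)$ for some functional $\Phi$.  A functional which is nondecreasing in each coordinate takes c.e.\ reals
to c.e.\ reals.  We refer to Odifreddi \cite{Odifreddi} for basic facts about truth-table reducibility.  Unless we
say otherwise, ``definable'' means definable in \St\ from parameters.

Our goal is a definable sequence of degrees $c_m$ such that whenever $a \not\leq b$ there is an $m$ with
$b \leq c_m$ and $a \not\leq c_m$.  A degree $x$ is then determined by the set $\{m \mid x \leq c_m\}$, which can be
handled inside a copy of arithmetic.  The difficulty is that a construction cannot tell which pairs of sets satisfy
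$A \nltt B$.  It has to work on every pair, and the work on a pair with $A \ltt B$ may never settle.  This must not
spoil the parameters, which are shared by all the pairs.  We will make each $c_m$ a join of two meets.  The degrees
entering these meets will be uniformly definable for every $m$, and we will need to evaluate the meets only when the
$m$-th pair satisfies $A \nltt B$.

The proofs use no earlier coding theorem, but several of their devices are known.  Defining a set of degrees as the
minimal solutions of a condition with parameters is due to Slaman and Woodin \cite{SW}.  Reaching arbitrary degrees
from generic ones by joins and meets goes back to Jockusch and Posner \cite{JP}.  Fejer and Shore \cite{FS} computed
meets of c.e.\ truth-table degrees by chains of changes which alternately preserve each side.  Our genericity notion
is a relative of those of Ingrassia \cite{Ingrassia} and Jockusch \cite{Jockusch} for c.e.\ sets.  Keeping
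coordinates free inside a shrinking sequence of $\Pi^0_1$ classes is a method of Ku\v{c}era (see \cite{KS}), and
Anderson \cite{Anderson} combined it with computable bounds that cover every possible course of a construction.  We
use a bound of this kind in Theorem \ref{construct}, together with the splitting and preservation strategies of Sacks
\cite{Sacks}.

\section{Coding with generic reals}

No c.e.\ set is 1-generic, since a bit which has been enumerated can never vary again.  A c.e.\ function can be
raised at a coordinate and still have room to vary there.  The next definition takes advantage of this.

\begin{definition} A \emph{box} is a $\Pi^0_1$ class $\Bx = \prod_{i \in I} \Bx_i$ in which each $\Bx_i$ is a
nonempty finite interval, the function $i \mapsto \max \Bx_i$ is computable, and all but finitely many $\Bx_i$ have at
least two elements.  A coordinate $i$ is \emph{free} if $|\Bx_i| \geq 2$ and \emph{frozen} otherwise.  A real $X$ is
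\emph{generic} if for every $\Pi^0_1$ class $\mathcal{Q} \subseteq \omega^I$ containing $X$ there is a box $\Bx$ with
$X \in \Bx \subseteq \mathcal{Q}$. \end{definition}

Every 1-generic set is generic in this sense, and we will construct c.e.\ examples in the next section.  If a box
contains $X$, then freezing finitely many more coordinates at their values in $X$ gives another box containing $X$.
For functionals $\Phi$ and $\Psi$, we say $\Psi$ \emph{determines} $\Phi$ on $\Bx$ if $\Psi(Y) = \Psi(Z)$ implies
$\Phi(Y) = \Phi(Z)$ for all $Y, Z \in \Bx$.

\begin{lemma} Let $X$ be generic.
\begin{enumerate}
\item $\Phi(X) \ltt \Psi(X)$ if and only if $\Psi$ determines $\Phi$ on some box containing $X$.  One box can be
chosen for finitely many such reductions, inside any given $\Pi^0_1$ class containing $X$.
\item For computable sets of coordinates $D$ and $E$, we have $X \res D \ltt X \res E$ if and only if $D \setminus E$
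is finite.
\end{enumerate} \label{determine} \end{lemma}
\begin{proof} If $\Phi(X) = \Theta(\Psi(X))$, then $\{Y \mid \Phi(Y) = \Theta(\Psi(Y))\}$ is a $\Pi^0_1$ class
containing $X$, and $\Psi$ determines $\Phi$ on any box inside it.  We may intersect finitely many $\Pi^0_1$ classes
before choosing the box.

Conversely, suppose $\Psi$ determines $\Phi$ on a box $\Bx$ containing $X$.  Write $\Bx$ as the intersection of a
decreasing computable sequence of clopen subsets $\Bx^s$ of the compact space $\prod_i [0, \max \Bx_i]$.  Fix $j$.
Consider the pairs $Y, Z \in \Bx^s$ such that $\Psi(Y)$ and $\Psi(Z)$ agree on their first $s$ coordinates but
$\Phi(Y)(j) \neq \Phi(Z)(j)$.  These clopen sets decrease with $s$ and have empty intersection, so we can find an $s$
for which there is no such pair.  Given the first $s$ values of $\Psi(X)$, we output $\Phi(Y)(j)$ for any
$Y \in \Bx^s$ which produces these values, and output $0$ if there is none.  This is a truth-table reduction.

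For the second part, if $D \setminus E$ is infinite then it contains a free coordinate of every box.  Hence
$Y \res E$ determines $Y \res D$ on no box.  The other direction is immediate.
\end{proof}

We now show that disjoint pieces of a generic real form a definable set of degrees.  The idea is to give each piece a
twin, and to mask each value of a piece by a function of the values of its twin.  Knowing the whole twin removes the
mask.  The mask also depends on control coordinates, and by setting these we can turn any uncertainty about the twin
into a change of exactly one unit in one masked value.  As a result, two degrees which unmask each other must know all
of a piece or none of it.

\begin{theorem} Let $X$ be a generic \St-real.  Let $E, D_0, D_1, \ldots$ be uniformly computable, infinite, pairwise
disjoint sets of coordinates.  Then $\{\deg(X \res D_m) \mid m \in \omega\}$ is definable. \label{pieces}
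\end{theorem}
\begin{proof} Fix a computable $\beta \geq X$.  Let $a_0(m,j)$ be the $j$-th element of $D_m$.  From $E$ we
computably choose distinct coordinates $a_1(m,j)$, and further distinct \emph{controls} $k_c(m,j,l,v)$ for $c < 2$,
$l \leq j+1$, and $v < \beta(a_{1-c}(m,l))$.  For $c < 2$ we define functionals by $P_c(Y)(m,j) = Y(a_c(m,j))$ and
$$L_c(Y)(m,j) = Y(a_c(m,j)) + \sum_{l,v} \left\lfloor
\frac{Y(k_c(m,j,l,v)) + [\,Y(a_{1-c}(m,l)) > v\,]}{2} \right\rfloor .$$
Here $l$ and $v$ range over the values just given, and the bracket is $1$ if the inequality holds and $0$ if not.  A
term of the sum depends on its bracket exactly when its control has an odd value.  Let $R_c(Y)$ be the join of
$L_c(Y)$ with the values of $Y$ at all the controls $k_c$.

These functionals are nondecreasing, so $p_c = \deg(P_c(X))$ and $r_c = \deg(R_c(X))$ belong to \St.  We call
$z_0 \in \St$ a \emph{solution} if there is a $z_1 \in \St$ such that
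$$z_c \leq p_c \quad \mbox{and} \quad z_c \leq z_{1-c} \vee r_c \qquad (c = 0, 1).$$
We will show that the degrees $\deg(X \res D_m)$ are the minimal nonzero solutions.  Each is a solution, since the
$m$-th section of $P_c(X)$ is obtained by subtraction from $R_c(X)$ and the $m$-th section of $P_{1-c}(X)$.  They are
nonzero and pairwise incomparable by Lemma \ref{determine}.  So it suffices to show that every nonzero solution
bounds one of them.

Let $z_0$ and $z_1$ be as above.  Choose functionals $Z_c$ such that $Z_c(X)$ has degree $z_c$ and $Z_c(Y)$ depends
only on $P_c(Y)$.  By Lemma \ref{determine} there is a box $\Bx \subseteq \{Y \mid Y \leq \beta\}$ containing $X$ on
which $Z_{1-c} \oplus R_c$ determines $Z_c$, for both $c$.  Choose $N$ so that every frozen $a_c(m,j)$ has
$m, j < N$ and every frozen $k_c(m,j,l,v)$ has $m, l < N$.  Then freeze all $a_c(m,j)$ with $m, j < N$.  Put
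$j_m = N$ for $m < N$ and $j_m = 0$ otherwise.  Now $a_c(m,j)$ is free exactly when $j \geq j_m$.  Moreover, if
$k_c(m,j,l,v)$ is frozen then so is $a_{1-c}(m,l)$.

We say $Z_c$ \emph{ignores} a coordinate if it takes the same value on any two members of $\Bx$ which differ only at
that coordinate.  We say $Z_c$ \emph{misses} $(m,l)$ if it takes the same value on some two members of $\Bx$ which
differ at $a_c(m,l)$.  If $Z_c$ ignores $a_c(m,l)$ and $l \geq j_m$, then $Z_c$ misses $(m,l)$.

\begin{claim} If $Z_{1-c}$ misses $(m,l)$, then $Z_c$ ignores $a_c(m,j)$ for every $j \geq l-1$. \end{claim}
\begin{proof} Take $Y, \tilde{Y} \in \Bx$ with $Z_{1-c}(Y) = Z_{1-c}(\tilde{Y})$ and
$$v = Y(a_{1-c}(m,l)) < \tilde{Y}(a_{1-c}(m,l)).$$
The coordinate $a_{1-c}(m,l)$ is free, so the control $k = k_c(m,j,l,v)$ is free.  Let $i = a_c(m,j)$ and suppose
$w, w+1 \in \Bx_i$.

We alter $Y$ and $\tilde{Y}$ inside $\Bx$ without touching the coordinates $a_{1-c}$, so that $Z_{1-c}$ is unchanged.
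Set $Y(i) = w+1$ and $\tilde{Y}(i) = w$, and make $Y$ and $\tilde{Y}$ agree at all the remaining coordinates.  We
give $k$ an odd value and every other free control an even value.  The common values at the coordinates $a_c$ other
than $i$ are arbitrary.

Compare $L_c(Y)$ with $L_c(\tilde{Y})$.  A term whose control is even is the same in both.  So is a term whose
control is frozen, because the coordinate in its bracket is frozen.  The term with control $k$ is larger by one for
$\tilde{Y}$, and this cancels the difference at $i$.  Hence $R_c(Y) = R_c(\tilde{Y})$, and therefore
$Z_c(Y) = Z_c(\tilde{Y})$.  Since $Z_c$ depends only on the coordinates $a_c$, and $\Bx_i$ is an interval, $Z_c$
ignores $i$.
\end{proof}

Fix $m$, and suppose $Z_0$ misses some $(m,l)$.  Let $l$ be least such that one of $Z_0$ and $Z_1$ misses $(m,l)$.
Then $l \geq j_m$.  If $l > j_m$, the claim shows that the other one misses $(m,l-1)$.  So $l = j_m$, and by the claim
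both miss $(m,j_m)$.  One more application shows that $Z_0$ ignores $a_0(m,j)$ for all $j \geq j_m$.

If this happens for every $m$, then $Z_0$ ignores every coordinate.  We can pass from one member of $\Bx$ to any
other by changing one coordinate at a time and taking a limit, so by continuity $Z_0$ is constant on $\Bx$.  Then
$z_0 = 0$ by Lemma \ref{determine}.  Thus if $z_0 \neq 0$, there is an $m$ such that $Z_0$ misses no $(m,l)$.  This
says that $Z_0$ determines $Y \res D_m$ on $\Bx$, so $\deg(X \res D_m) \leq z_0$.
\end{proof}

Applying the theorem to several families of pieces of the same real gives a copy of arithmetic, and lets us use it to
index a sequence of degrees.  In the next statement the real $F$ only supplies the spare coordinates $E$.

\begin{cor} Let $V$, $H$, and $F$ be reals on $\omega \times \omega$ such that $V \oplus H \oplus F$ is a generic
\St-real.  Then the degrees $h_n = \deg(H_n)$ are distinct.  The set $\{h_n \mid n \in \omega\}$, the operations on
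it induced by addition and multiplication, and the map $h_n \mapsto \deg(V_n)$ are definable. \label{arith} \end{cor}
\begin{proof} We use Lemma \ref{determine}(2) to compare restrictions, and Theorem \ref{pieces} to define families of
them.  Let $v_n = \deg(V_n)$.  The sets $\{h_n\}_n$, $\{v_n\}_n$, and $\{h_n \vee v_n\}_n$ are definable, and
$h_n \vee v_k$ belongs to the third exactly when $n = k$.  This defines the map.

Let $(t^k_0, t^k_1, t^k_2)$, for $k \in \omega$, be a computable list of the graph of addition.  For $c < 3$ put
$D_{k,c} = \{(t^k_c, \langle k,c,j \rangle) \mid j \in \omega\}$ and $d_{k,c} = \deg(H \res D_{k,c})$.  The sets
$D_{k,c}$ are pairwise disjoint.  Hence $\mathcal{E}_c = \{d_{k,c}\}_k$ and
$\mathcal{E} = \{d_{k,0} \vee d_{k,1} \vee d_{k,2}\}_k$ are definable.  Now $n_0 + n_1 = n_2$ if and only if there
are $x_c \in \mathcal{E}_c$ with $x_c \leq h_{n_c}$ for $c < 3$ and $x_0 \vee x_1 \vee x_2 \in \mathcal{E}$.
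Multiplication is treated in the same way.
\end{proof}

We need one more property of generic reals.  Given four reals $X^{ab}$ $(a, b < 2)$ on the same coordinates, we think
of them as the cells of a two by two array.  We write
$$X^{a*} = X^{a0} + X^{a1}, \qquad X^{*b} = X^{0b} + X^{1b}, \qquad T = X^{0*} + X^{1*}$$
for the row sums, the column sums, and the total.  For a generic array, the total is all that the row sums and the
column sums have in common.

\begin{theorem} Suppose $X = X^{00} \oplus X^{01} \oplus X^{10} \oplus X^{11} \oplus G \oplus \hat{G}$ is generic.
Then, among all truth-table degrees,
$$\deg(T) = \deg(G \oplus X^{0*} \oplus X^{1*}) \wedge \deg(\hat{G} \oplus X^{*0} \oplus X^{*1}).$$
This also holds if $X$ is $\{0,1\}$-valued and the sums are taken modulo $2$. \label{meet} \end{theorem}
\begin{proof} Clearly $\deg(T)$ is a lower bound.  Any set reducible to both sides has the form $\Phi(X) = \Psi(X)$,
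where $\Phi$ depends only on the $G$-part and the row sums, and $\Psi$ only on the $\hat{G}$-part and the column
sums.  Take a box $\Bx$ containing $X$ on which $\Phi = \Psi$.  By freezing finitely many coordinates, we may assume
that at each position $j$ the four cells are all free or all frozen.  By Lemma \ref{determine} it is enough to show
that the total determines $\Phi$ on $\Bx$.

Inside $\Bx$, the common value of $\Phi$ and $\Psi$ is unaffected by a change of the $G$-part or of the
$\hat{G}$-part.  It is also unaffected by a \emph{move}, meaning the transfer of one unit between two cells in the
same row or the same column at one position.

Let $Y, Z \in \Bx$ have the same total, and suppose their cells differ at position $j$.  Choose a cell $p$ where $Y$
exceeds $Z$ and a cell $q$ where $Z$ exceeds $Y$.  Transferring a unit from $p$ to $q$ keeps $Y$ in $\Bx$.  If this
is not a move, let $o$ be a third cell.  It shares a row or column with each of $p$ and $q$, and it is free.  If its
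value can be raised, we move a unit from $p$ to $o$ and then from $o$ to $q$.  Otherwise its value can be lowered, and
we make these two moves in the opposite order.  So finitely many moves inside $\Bx$ make $Y$ agree with $Z$ at $j$.
Treating each $j$ in turn and using continuity, we get $\Phi(Y) = \Phi(Z)$.

Modulo $2$, we take $\Bx$ to consist of $\{0,1\}$-valued reals, and a move flips two cells in the same row or column.
Any two arrays of the same parity are joined by such moves, and the argument is otherwise unchanged.
\end{proof}

\section{Separating the degrees}

For $m = \langle d,e \rangle$ let $A_m = U_d$ and $B_m = U_e$.  We will build eight reals on $\omega \times \omega$,
namely $H$, $F$, $G$, $\hat{G}$, and an array $X^{ab}$ with total $T$.  Let $M$ be their join.  Sections $2m$ and
$2m+1$ of the array are assigned to the pair $(A_m, B_m)$.

The real $M$ itself will not be generic.  We ask for the genericity of certain reals derived from it, which we call
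\emph{views}.  The six \emph{global views} are the joins of $H \oplus F$ with one of
$$G, \qquad G + X^{0*}, \qquad G + X^{1*}, \qquad \hat{G}, \qquad \hat{G} + X^{*0}, \qquad \hat{G} + X^{*1}.$$
For each $n$, the \emph{local view $n$} is
$$X^{00}_n \oplus X^{01}_n \oplus X^{10}_n \oplus X^{11}_n \oplus G_n \oplus \hat{G}_n.$$

The construction works as follows.  When $j$ enters $B_m$, we add one to one of the eight cells $X^{ab}_n(j)$ with
$n \in \{2m, 2m+1\}$.  No view depends on all eight, so we can always protect any one view.  Each genericity
requirement works inside a box, which is wide enough to absorb everything that requirements of lower priority might
do.  When a reduction of $A_m$ to $T_{2m} \oplus T_{2m+1}$ appears to be correct on a longer initial segment, we push
back almost all the requirements for the two local views.  If this happens infinitely often, then $T_{2m}$ and
$T_{2m+1}$ record nothing but $B_m$.  The requirements for the global views are never pushed back.

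\begin{theorem} Let $\St = \Rtt$.  There is a c.e.\ real $M$ as above such that:
\begin{enumerate}
\item Every global view is generic.
\item For all $m$ and $j$ we have $T_{2m}(j) + T_{2m+1}(j) \equiv B_m(j) \pmod 2$.
\item If $A_m \nltt B_m$, then the local views $2m$ and $2m+1$ are generic and $A_m \nltt T_{2m} \oplus T_{2m+1}$.
\end{enumerate} \label{construct} \end{theorem}
\begin{proof} In each of the eight reals, we give the coordinates $(2m,j)$ and $(2m+1,j)$ the \emph{height}
$\langle m,j \rangle$.  A coordinate of a view is a sum of at most three coordinates of $M$, all of one height, and
we give it that height.  A \emph{pattern} of length $\ell$ for a view assigns values to its coordinates of height
less than $\ell$.  For each view $V$ and each $e$, let $\mathcal{Q}_{V,e}$ be the $\Pi^0_1$ class of functions which
extend no member of the $e$-th c.e.\ set of patterns for $V$.  We have the requirements
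$$(V,e): \quad V \notin \mathcal{Q}_{V,e}, \mbox{ or there is a box } \Bx \mbox{ with }
V \in \Bx \subseteq \mathcal{Q}_{V,e}.$$

To \emph{raise} a coordinate of a global view, we raise the coordinate of $H$, $F$, $G$, or $\hat{G}$ which occurs in
it.  To raise a coordinate of a local view, we raise that coordinate of $M$.  If it is one of $X^{ab}_{2m}(j)$ and
$X^{ab}_{2m+1}(j)$, we also raise the other by the same amount.  In every case no other coordinate of the view
changes, and no coordinate of $M$ of a different height changes.

For $t \leq h$ we define, by downward recursion on $t$,
$$r(t,h) = 2 + 3(h+1) \sum_{t < u \leq h} r(u,h).$$
At each moment finitely many requirements stand in a queue.  Each has a \emph{marker}, and the markers increase from
front to back.  Markers are always chosen \emph{fresh}, that is, larger than the current stage and than all markers
and pattern lengths used so far.  To \emph{start} a requirement $(V,e)$ with marker $t$, we declare it \emph{waiting}
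and define its \emph{ceiling} $\gamma$ from the current value of $V$.  At a coordinate $i$ of height $h$,
$$\gamma(i) = V(i) \ \mbox{ if } h < t, \qquad \gamma(i) = V(i) + r(t,h) \ \mbox{ if } h \geq t.$$
The \emph{owner} of a height $h$ is the requirement with the largest marker which is at most $h$, if there is one.

Let $\Gamma_0, \Gamma_1, \ldots$ list the partial computable sequences of truth tables.  The length of agreement for
$(m,e)$ at stage $s$ is the largest $k \leq s$ such that the first $k$ tables of $\Gamma_e$ have been computed and,
applied to the current $T_{2m} \oplus T_{2m+1}$, give the current $A_m \res k$.  The stage is
\emph{$(m,e)$-expansionary} if $\langle m,e \rangle \leq s$ and this length is larger than at all earlier stages.
Each table reads finitely many values, all of which settle.  So there are infinitely many such stages exactly when
$\Gamma_e$ is total and reduces $A_m$ to $T_{2m} \oplus T_{2m+1}$.

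We enumerate the sets $B_m$ so that at most one number enters one set at each stage.  Initially $M$ is zero and the
queue is empty.  Stage $s$ has three steps.
\begin{enumerate}
\item[(a)] Suppose $j$ enters $B_m$, and let $h = \langle m,j \rangle$.  Let $n = 2m+1$ if the owner of $h$ is a
requirement for the local view $2m$, and let $n = 2m$ otherwise.  Add one to a cell $X^{ab}_n(j)$, choosing $a$ and
$b$ so that the view of the owner, if there is one, does not change.  This is possible since a global view involves
at most one row or one column.  Start again every requirement whose marker exceeds $h$, keeping its marker.
\item[(b)] Look for a waiting requirement $(V,e)$, with ceiling $\gamma$, and a pattern $\sigma$ enumerated in its set
by stage $s$, such that $V \leq \sigma \leq \gamma$ on the domain of $\sigma$.  If there is one, the first such
requirement in the queue \emph{acts}.  It raises coordinates of $V$ so that $V$ extends $\sigma$, and it stops
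waiting.  The requirements behind it receive fresh markers, in their present order, and are started again.
\item[(c)] For each $(m,e)$ such that $s$ is $(m,e)$-expansionary, \emph{send to the back} of the queue every
$(V,d)$ in it such that $d \geq e$ and $V$ is the local view $2m$ or $2m+1$.  Then add the $s$-th requirement at the
back.  All these requirements receive fresh markers and are started.
\end{enumerate}

This ends the construction.  Part 2 holds because step (b) changes $T_{2m}(j)$ and $T_{2m+1}(j)$ by equal amounts.

We observe that from one start of a requirement to the next, nothing changes at heights below its marker.  Indeed, a
change there in step (a), or an action by a requirement ahead of it, starts it again.  By induction on stages, each
requirement has its view equal to its ceiling below its marker.  So neither its own action nor the action of a
requirement behind it changes anything there.

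A number $u$ is given out as a marker at most once.  While a requirement holds it, step (a) starts the requirement
again at most $u$ times, once for each smaller height.  Hence at most $u+1$ actions are taken with marker $u$.  Each
of them raises a coordinate of $M$ of height $h \geq u$ by at most $r(u,h)$.  So $M$ is bounded at height $h$ by
$1 + (h+1)\sum_{u \leq h} r(u,h)$, and $M$ is a c.e.\ real.

\begin{claim} A requirement which is sent to the back finitely often is started finitely often, acts finitely often,
and is met. \end{claim}
\begin{proof} After the requirement $(V,e)$ is placed at the back for the last time, the finite set of requirements
ahead of it can only shrink.  This set is eventually constant, and then none of its members is sent to the back.  We
argue by induction along this part of the queue.  Once the requirements ahead of a given one have stopped acting, its
marker is fixed.  It is then started only finitely often, and it acts at most once after each start.

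Let $t$ and $\gamma$ be the marker and ceiling of $(V,e)$ at its last start.  Suppose it later acts, with a pattern
$\sigma$ of length $\ell$.  From then on, every requirement behind it has a marker larger than $\ell$, and no
requirement ahead of it acts.  Nothing changes below height $t$, and $(V,e)$ owns every height $h$ with
$t \leq h < \ell$.  So $V$ extends $\sigma$ permanently, and $V \notin \mathcal{Q}_{V,e}$.

Suppose instead that it waits forever.  Every later action has a marker larger than $t$.  A coordinate of $V$ of
height $h \geq t$ therefore grows by at most
$$1 + 3(h+1)\sum_{t < u \leq h} r(u,h) = r(t,h) - 1$$
after the last start.  So the final $V$ satisfies $V < \gamma$ at all heights from $t$ on, and $V = \gamma$ below
$t$.  Since $V$ is c.e.\ and $\gamma$ is computable, $\Bx = \{Y \mid V \leq Y \leq \gamma\}$ is a box containing $V$.
If a member of $\Bx$ extended a pattern $\sigma$ from the $e$-th set, then $\sigma$ would lie between the current
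value of $V$ and $\gamma$ at all late stages, and $(V,e)$ would act.  Hence $\Bx \subseteq \mathcal{Q}_{V,e}$.
\end{proof}

Requirements for global views are never sent to the back, so part 1 follows.

\begin{claim} If for some $e$ there are infinitely many $(m,e)$-expansionary stages, then $A_m \ltt B_m$. \end{claim}
\begin{proof} Take the least such $e$.  Call the requirements $(V,d)$ for the local views $2m$ and $2m+1$
\emph{early} if $d < e$ and \emph{late} if $d \geq e$.  These are the only requirements whose actions change $T_{2m}$
or $T_{2m+1}$.  The finitely many early ones are sent to the back finitely often.  By the previous claim they stop
acting and have final markers, and some requirement for a global view has a final marker $t$ larger than all of
these.  Fix a stage $s_0$ by which all this has happened.  After $s_0$, no early requirement acts or owns a height
$h \geq t$.

Given $j$ with $h = \langle m,j \rangle \geq t$, we can compute an $(m,e)$-expansionary stage $s > \max(s_0, h)$.
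After stage $s$, every late requirement in the queue has a marker larger than $h$.  So it neither owns $h$ nor changes
anything at height $h$.  Thus $T_{2m+1}(j)$ never changes after stage $s$, and $T_{2m}(j)$ changes only if $j$ enters
$B_m$, in which case it grows by one.  Both final values can therefore be found from the single bit $B_m(j)$.  This
covers all but finitely many $j$, so $T_{2m} \oplus T_{2m+1} \ltt B_m$.  Since $\Gamma_e$ reduces $A_m$ to
$T_{2m} \oplus T_{2m+1}$, we have $A_m \ltt B_m$.
\end{proof}

Now suppose $A_m \nltt B_m$.  Then for each $e$ there are finitely many $(m,e)$-expansionary stages.  It follows that
$A_m \nltt T_{2m} \oplus T_{2m+1}$.  It also follows that each requirement for the local views $2m$ and $2m+1$ is
sent to the back finitely often, and so is met.  This proves part 3.
\end{proof}

For \Dloc\ the sets $B_m$ may change in both directions.  We no longer need $M$ to be c.e., so we can work with bits
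and dispense with the ceilings.

\begin{theorem} Let $\St = \Dloc$, and take the sums in $T$ and in the views modulo $2$.  There is a $\{0,1\}$-valued
$M \ltt 0'$ which satisfies parts 1--3 of Theorem \ref{construct}. \label{construct2} \end{theorem}
\begin{proof} We make three changes to the construction.  Step (a) is carried out whenever the approximation to
$B_m(j)$ changes, and it flips the chosen cell.  Raising a coordinate is replaced by flipping it, and a flip of one of
$X^{ab}_{2m}(j)$ and $X^{ab}_{2m+1}(j)$ in step (b) is accompanied by a flip of the other.  Lastly, a waiting
requirement with marker $t$ may act on any $\{0,1\}$-valued pattern from its set which agrees with its view at heights
below $t$.

The approximation to $B_m(j)$ changes at most $j+1 \leq \langle m,j \rangle + 1$ times.  So step (a) is carried out at
most $u^2$ times at heights below $u$, and at most $u^2+1$ actions are taken with marker $u$.  A coordinate of height
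$h$ therefore changes at most $h + 1 + \sum_{u \leq h} (u^2+1)$ times.  Hence $M \ltt 0'$.

Part 2 holds as before.  In the first claim, only the case of a requirement which waits forever is different.  There
we take $\Bx$ to be the box of all $\{0,1\}$-valued reals which agree with $V$ at heights below $t$.  In the second
claim, $T_{2m+1}(j)$ again does not change after stage $s$, while $T_{2m}(j)$ flips exactly when $B_m(j)$ does.  So
both final values can still be found from the bit $B_m(j)$.  Parts 1 and 3 follow from the two claims as before.
\end{proof}

\section{Applications to definability and automorphisms}

We can now assemble the pieces.  The global views share the real $H$, so one copy of arithmetic indexes the sections
of all six.  Joins of these sections give the row sums and the column sums.  For the pairs which matter, a meet then
gives the total, and the totals separate the degrees.

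\begin{theorem} The structures \Rtt\ and \Dloc\ are biinterpretable with arithmetic using parameters. \label{main}
\end{theorem}
\begin{proof} Take $M$ from Theorem \ref{construct} or Theorem \ref{construct2}, and let $h_n = \deg(H_n)$.  Each
global view is a generic \St-real.  By Corollary \ref{arith}, the $h_n$ carry a definable copy of arithmetic, so every
arithmetical relation on the subscripts $n$ is definable.

The $n$-th sections of $G$, $G + X^{0*}$, and $G + X^{1*}$ have as their join the degree
$$u_n = \deg(G_n \oplus X^{0*}_n \oplus X^{1*}_n).$$
Applying Corollary \ref{arith} to three of the global views, we see that $h_n \mapsto u_n$ is definable.  The other
three give the definability of
$$h_n \mapsto \hat{u}_n = \deg(\hat{G}_n \oplus X^{*0}_n \oplus X^{*1}_n).$$

Let $\Lambda = \{m \mid A_m \nltt B_m\}$, which is an arithmetical set, and let $c_m = \deg(T_{2m} \oplus T_{2m+1})$.
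For $m \in \Lambda$ the local views $2m$ and $2m+1$ are generic.  Each $\deg(T_n)$ belongs to \St, so Theorem
\ref{meet} shows that in \St
$$c_m = (u_{2m} \wedge \hat{u}_{2m}) \vee (u_{2m+1} \wedge \hat{u}_{2m+1}).$$
Hence the map $h_m \mapsto c_m$, for $m \in \Lambda$, is definable.  For these $m$ we have $\deg(B_m) \leq c_m$ by
part 2 and $\deg(A_m) \not\leq c_m$ by part 3.

Of two distinct elements of \St, one is not below the other.  So there is an $m \in \Lambda$ such that exactly one of
them is below $c_m$.  Therefore, for all $x \in \St$ and all $e$,
$$x = \deg(U_e) \ \Leftrightarrow\ \forall m \in \Lambda \,
[\, x \leq c_m \leftrightarrow U_e \ltt T_{2m} \oplus T_{2m+1} \,].$$
The relation $U_e \ltt T_{2m} \oplus T_{2m+1}$ is arithmetical in $e$ and $m$.  So the right side defines the map
$h_e \mapsto \deg(U_e)$.
\end{proof}

The consequences below follow the pattern known for the Turing degrees below $0'$ \cite{SS}.  Fix the formulas of
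Definition \ref{defbi} and the tuple $\vec{p}$ of parameters for them given by Theorem \ref{main}.  We call a tuple
$\vec{q}$ \emph{correct} if these formulas, with $\vec{q}$ in place of $\vec{p}$, define a model $N_{\vec{q}}$ of
Robinson arithmetic and a function $\nu_{\vec{q}}$ from $N_{\vec{q}}$ onto \St.  This is a first-order property of
$\vec{q}$.  We write $\nu_{\vec{q}}(e)$ for the value at the $e$-th standard element.

\begin{cor} A relation on \St\ is definable from parameters if and only if it is arithmetical. \label{defpar}
\end{cor}
\begin{proof} The order of \St\ is arithmetical, so every definable relation is.  Conversely, we define an
arithmetical relation on indices inside $N_{\vec{p}}$ and take its image under $\nu_{\vec{p}}$.
\end{proof}

For example, Turing reducibility and weak truth-table reducibility are definable from parameters in both structures,
and \Rtt\ is definable from parameters in \Dloc.

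\begin{cor} The tuple $\vec{p}$ is a finite automorphism base for \St.  There are at most countably many
automorphisms of \St, and each is arithmetical. \end{cor}
\begin{proof} Let $\pi$ be an automorphism and $\vec{q} = \pi(\vec{p})$.  Then $\vec{q}$ is correct, and $\pi$
carries $h_e$ to the $e$-th element of $N_{\vec{q}}$.  So $\pi(\deg(U_e)) = \nu_{\vec{q}}(e)$, and $\pi$ is
determined by $\vec{q}$.  The successor relation of $N_{\vec{q}}$ and the function $\nu_{\vec{q}}$ are arithmetical.
We reach the $e$-th element of $N_{\vec{q}}$ by quantifying over a finite sequence of indices, so $\pi$ is
arithmetical.
\end{proof}

To describe definability without parameters, we show that the orbit of $\vec{p}$ can be defined outright.  The only
issue is to express that $N_{\vec{q}}$ is standard, and Corollary \ref{defpar} shows that induction for a single
formula suffices.

\begin{theorem} A relation on \St\ is definable without parameters if and only if it is arithmetical and invariant
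under all automorphisms.  Moreover, \St\ is a prime model of its theory and has no proper elementary substructure.
\label{prime} \end{theorem}
\begin{proof} The relation ``$\vec{q}$ is correct and $x$ is a standard element of $N_{\vec{q}}$'' is arithmetical.
By the proof of Corollary \ref{defpar} it is defined by some formula $\theta(x, \vec{q}, \vec{p})$.  For correct
$\vec{q}$, consider the following statement: for every $\vec{w}$, if
$\{x \in N_{\vec{q}} \mid \theta(x, \vec{q}, \vec{w})\}$ contains zero and is closed under successor, then it is all
of $N_{\vec{q}}$.  This holds if $N_{\vec{q}}$ is standard.  If $N_{\vec{q}}$ is not standard, it fails for
$\vec{w} = \vec{p}$.  So standardness is expressible without parameters.

Fix indices $k_i$ with $p_i = \deg(U_{k_i})$.  Let $O$ be the set of correct $\vec{q}$ such that $N_{\vec{q}}$ is
standard, $\nu_{\vec{q}}(k_i) = q_i$ for each $i$, and
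$$\forall d \, \forall e \, [\, \nu_{\vec{q}}(d) \leq \nu_{\vec{q}}(e) \leftrightarrow U_d \ltt U_e \,].$$
The relation $U_d \ltt U_e$ can be evaluated inside $N_{\vec{q}}$, so $O$ is definable without parameters.  It
contains $\vec{p}$.  For $\vec{q} \in O$, the map $\deg(U_e) \mapsto \nu_{\vec{q}}(e)$ is an automorphism which takes
$\vec{p}$ to $\vec{q}$.  Hence $O$ is the orbit of $\vec{p}$.

An arithmetical relation is defined by some $\varphi(\vec{x}, \vec{p})$.  If it is invariant, it is also defined by
$\exists \vec{q} \in O \ \varphi(\vec{x}, \vec{q})$.  The converse is clear.

The orbit of a tuple $(\deg(U_{e_1}), \ldots, \deg(U_{e_n}))$ is defined by the formula
$\exists \vec{q} \in O \, \bigwedge_i x_i = \nu_{\vec{q}}(e_i)$.  So \St\ is countable and atomic, and hence prime.
Finally, an elementary substructure contains some $\vec{q} \in O$.  Every element of \St\ is definable from
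$\vec{q}$, so the substructure is all of \St.
\end{proof}

\section{Conclusion}

By Theorem \ref{prime}, the structure \St\ is rigid if and only if every arithmetical relation on it is definable
without parameters.  Both statements are equivalent to the assertion that the orbit of the single tuple $\vec{p}$ is
trivial.  The main question we leave open is whether this holds for \Rtt\ or for \Dloc.

Our methods do not answer it.  The analysis in Theorem \ref{pieces} uses a generic real, and we do not know that an
automorphism takes the degree of a generic real to another such degree.  The rigidity argument in \cite{KH} uses Baire
category to find one reduction which works for many reals at once.  Some substitute for that step would be needed in
a countable structure.

Some smaller questions also remain.  Is \Rtt\ definable in \Dloc\ without parameters?  Does every automorphism of
\Rtt\ extend to \Dloc?  The reductions in Theorem \ref{pieces} make an unbounded number of queries, so our proof says
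nothing about bounded truth-table reducibility.  Are the c.e.\ bounded truth-table degrees biinterpretable with
arithmetic using parameters?

\begin{thebibliography}{99}

\bibitem{Anderson} B. A. Anderson, Automorphisms of the truth-table degrees are fixed on a cone, \emph{J. Symbolic
Logic} 74 (2009), 679--688.

\bibitem{Denisov} S. D. Denisov, The structure of the upper semilattice of recursively enumerable $m$-degrees and
related questions, I, \emph{Algebra i Logika} 17 (1978), 643--683.

\bibitem{FS} P. A. Fejer and R. A. Shore, Embeddings and extensions of embeddings in the r.e.\ tt and wtt-degrees, in
\emph{Recursion Theory Week}, Lecture Notes in Math.\ 1141, Springer, 1985, 121--140.

\bibitem{HS} C. A. Haught and R. A. Shore, Undecidability and initial segments of the (r.e.) tt-degrees,
\emph{J. Symbolic Logic} 55 (1990), 987--1006.

\bibitem{Ingrassia} M. A. Ingrassia, \emph{P-genericity for recursively enumerable sets}, Ph.D. thesis, University of
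Illinois at Urbana-Champaign, 1981.

\bibitem{Jockusch} C. G. Jockusch, Jr., Genericity for recursively enumerable sets, in \emph{Recursion Theory Week},
Lecture Notes in Math.\ 1141, Springer, 1985, 203--232.

\bibitem{JP} C. G. Jockusch, Jr.\ and D. B. Posner, Automorphism bases for degrees of unsolvability, \emph{Israel J.
Math.} 40 (1981), 150--164.

\bibitem{KH} B. Kjos-Hanssen, Baire measurable functions induce only the trivial automorphism of the truth-table
degrees, arXiv:2610.16059, 2026.

\bibitem{KS} A. Ku\v{c}era and T. A. Slaman, Low upper bounds of ideals, \emph{J. Symbolic Logic} 74 (2009),
517--534.

\bibitem{Nies} A. Nies, \emph{Coding methods in computability theory and complexity theory}, Habilitationsschrift,
1998, arXiv:1308.6399.

\bibitem{NS} A. Nies and R. A. Shore, Interpreting true arithmetic in the theory of the r.e.\ truth table degrees,
\emph{Ann.\ Pure Appl.\ Logic} 75 (1995), 269--311.

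\bibitem{NSS} A. Nies, R. A. Shore, and T. A. Slaman, Interpretability and definability in the recursively enumerable
degrees, \emph{Proc.\ London Math.\ Soc.} (3) 77 (1998), 241--291.

\bibitem{Odifreddi} P. Odifreddi, \emph{Classical Recursion Theory}, Vols.\ I and II, North-Holland, 1989 and 1999.

\bibitem{OAI} OpenAI, Rigidity of the Turing degrees, preprint, 2026, github.com/openai/math.

\bibitem{Sacks} G. E. Sacks, On the degrees less than $0'$, \emph{Ann.\ of Math.} (2) 77 (1963), 211--231.

\bibitem{Slaman} T. A. Slaman, Degree structures, in \emph{Proceedings of the International Congress of
Mathematicians (Kyoto, 1990)}, Math.\ Soc.\ Japan, 1991, 303--316.

\bibitem{SS} T. A. Slaman and M. I. Soskova, The $\Delta^0_2$ Turing degrees: automorphisms and definability,
\emph{Trans.\ Amer.\ Math.\ Soc.} 370 (2018), 1351--1375.

\bibitem{SW} T. A. Slaman and W. H. Woodin, Definability in the Turing degrees, \emph{Illinois J. Math.} 30 (1986),
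320--334.

\end{thebibliography}
\end{document}
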